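# Optimal Multilevel Preconditioners for Space Fractional Equations and Multilevel Toeplitz Systems without Ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two explicit preconditioners, each a sum of windowed inverses of circulant matrices. The first is optimal on convex polyhedra for every multilevel Toeplitz matrix whose symbol satisfies a reverse Jensen inequality on lines, and it costs $O(N\log N)$. The symbol may vanish to high order on curves and surfaces. This covers every stencil with a nonnegative symbol, and the finite element matrix of every symmetric space fractional or Lévy operator, however degenerate. The second treats all symmetric monotone convolution schemes on arbitrary domains. Its condition number is bounded by an absolute constant, independent even of the dimension. Finally, we show that two-level Toeplitz systems of order $O(n^2)$ with general positive symbols are at least as hard as dense $n\times n$ systems.

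**Keywords.** fractional differential equations, multilevel Toeplitz matrices, multilevel preconditioners, optimal convergence

## 1 Introduction

Space fractional partial differential equations (SFPDEs) describe transport by long jumps, whose directions may be very unevenly distributed [21]. They are usually discretized by finite differences [7, 22] or finite elements [8]. On a bounded domain $\Omega\subset\mathbb R^d$ the basic problem is
$$-\int_{S^{d-1}}D_z^{2\alpha}u\,M(dz)+cu=g\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega. \tag{1.1}$$
Here $1/2<\alpha\le1$, $c\ge0$, $D_z^{2\alpha}$ is the fractional derivative in the direction $z$, and $M$ is a probability measure.

On a uniform mesh the unknowns are indexed by a set $\Lambda\subset\mathbb Z^d$ of $N$ points, and the matrix is multilevel Toeplitz:
$$A=T_\Lambda(f)=(t_{x-x'})_{x,x'\in\Lambda},\qquad f(\xi)\sim\sum_{z\in\mathbb Z^d}t_ze^{\mathrm i\xi\cdot z}. \tag{1.2}$$
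The function $f$ is called the symbol. The matrix is dense and ill conditioned. Products with it can be computed by the fast Fourier transform (FFT) [29], so the remaining task is to find a preconditioner.

One line of work uses multigrid. After the two-grid analysis in [26], Jiang and Xu [18] proved that the V-cycle for (1.1) converges uniformly in the mesh size. They assume that $\Omega$ is polyhedral, that $M$ is symmetric, and that
$$\int_{S^{d-1}}|z\cdot\xi|^{2\alpha}M(dz)\ge C_0|\xi|^{2\alpha}. \tag{1.3}$$
Their rate depends on $C_0$, $\alpha$ and $\Omega$. For the isotropic fractional Laplacian, robust methods on graded and adaptive meshes are given in [3, 9]. These analyses identify the energy with a Sobolev norm, which is impossible without (1.3). For $\alpha=1$ the degenerate case is rotated anisotropic diffusion, a standard difficulty for multigrid.

A second line uses the Toeplitz structure. Sine transform preconditioners are optimal for sums of one-dimensional Riesz derivatives on boxes [16, 20]. For $d\ge2$, however, a single circulant or similar matrix cannot be superlinear or optimal in general [24, 27]. Multigrid theory treats symbols with isolated zeros [1, 11] and some anisotropic symbols [12]. To our knowledge, no optimal $O(N\log N)$ preconditioner has been published for general zero sets, even for trigonometric polynomials on a box. Randomized graph solvers [19] apply to monotone schemes, at a cost nearly linear in the number of nonzero entries. That number can be $N^2$ unless the graph is first sparsified. Their extension in [17] also takes about $N^2$ operations.

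In this paper we prove three results.

* **General symbols on convex polyhedra** (Theorems 4.4 and 5.1). Suppose that on line segments the mean of $f\ge0$ is at most $Q$ times its geometric mean. Then an explicit preconditioner of cost $O(N\log N)$ gives a condition number that depends only on $Q$ and the number of faces. For a stencil with nonnegative symbol, $Q$ depends only on the number of stencil points. For linear elements applied to (1.1), or to any symmetric Lévy operator, $Q$ depends only on $d$.
* **Arbitrary domains** (Theorem 4.7). For every symmetric monotone convolution scheme, every finite set $\Lambda$ and every nonnegative potential, an explicit preconditioner gives a condition number bounded by an absolute constant. It costs a logarithmic number of FFTs.
* **A barrier** (Theorem 5.4). A nearly linear solver for all two-level Toeplitz systems with positive symbols would solve dense $n\times n$ systems in nearly quadratic time.

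Both preconditioners are additive, in the manner of [4]. The first smooths the symbol by a positive kernel, as in [5]. It rests on classical weighted Hardy space theory [6, 13, 15]. For Sobolev norms the underlying decomposition is related to Triebel's refined localization [28]. The second uses shifted versions of the landscape function [10]. Its form is suggested by the factorization of Dirichlet heat kernels known for isotropic stable processes on sufficiently regular sets [2]. Its analysis adapts the method of Jackson and Bernstein inequalities [25].

Vectors on $\Lambda$ are extended by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ or $L^2$ product and norm. The torus $\mathbb T^d$ carries normalized measure, and
$$\hat u(\xi)=\sum_xu_xe^{\mathrm i\xi\cdot x},\qquad \|u\|_f^2=\int_{\mathbb T^d}|\hat u|^2f .$$
Thus $(T_\Lambda(f)u,u)=\|u\|_f^2$. The notation $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. For Hermitian matrices these are inequalities between quadratic forms. Costs are counted in exact arithmetic.

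Section 2 describes the problems and their symbols. Section 3 defines the preconditioners, and Section 4 proves their optimality. Section 5 treats the cost and the barrier.

## 2 The model problem and its discretization

### 2.1 The model problem

The derivative $D_z^{2\alpha}$ is the Fourier multiplier $(\mathrm iz\cdot\xi)^{2\alpha}$. The real part of the multiplier in (1.1) is therefore
$$c+|\cos\pi\alpha|\,\psi(\xi),\qquad \psi(\xi)=\int|z\cdot\xi|^{2\alpha}M(dz).$$
The imaginary part is at most $|\tan\pi\alpha|$ times the real part in modulus. It vanishes for symmetric $M$, which we assume except in Remark 3.3.

With $\delta_yv=v(\cdot+y)-v$, we consider the general symmetric Lévy form
$$a(v,v)=c\|v\|^2+\int_{S^{d-1}}\|z\cdot\nabla v\|^2M_0(dz)+\frac12\int_{\mathbb R^d}\|\delta_yv\|^2\mu(dy). \tag{2.1}$$
Here $M_0$ is a finite measure, $\int\min(1,|y|^2)\mu(dy)<\infty$, and $a\ne0$. Problem (1.1) corresponds to $\mu=C_\alpha r^{-1-2\alpha}dr\,M(dz)$ if $\alpha<1$, and to $M_0=M$ if $\alpha=1$. Tempered, distributed order and finite horizon models also have this form.

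### 2.2 Admissible symbols

Let $\langle w\rangle_I$ denote the mean of $w$ over an interval $I$, and put $G_I(w)=\exp\langle\log w\rangle_I$.

**Definition 2.1.** A locally integrable function $w\ge0$ on $\mathbb R$ belongs to $\mathcal A(Q)$ if
$$\langle w\rangle_I\le Q\,G_I(w)\quad\text{for every bounded interval }I.$$
A nonzero symbol $0\le f\in L^1(\mathbb T^d)$ is *$Q$-admissible in the direction $\nu$* if $t\mapsto f(\xi+t\nu)$ belongs to $\mathcal A(Q)$ for almost every $\xi$.

The nonzero members of these classes are the $A_\infty$ weights [14]. They are doubling. Indeed, $b=\log w$ satisfies $\langle|b-\langle b\rangle_I|\rangle_I\le2\langle e^{b-\langle b\rangle_I}\rangle_I\le2Q$. Hence $|\langle b\rangle_{2I}-\langle b\rangle_I|\le4Q$ and $\langle w\rangle_{2I}\le Qe^{4Q}\langle w\rangle_I$. So there are $C$ and an integer $p$, depending only on $Q$, such that
$$\int_{RI}w\le CR^p\int_Iw\qquad(R\ge1), \tag{2.2}$$
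where $RI$ is the concentric dilate of $I$.

**Lemma 2.2.** (i) An integrable positive superposition $\int f_\sigma\,d\sigma$ of symbols that are $Q$-admissible in a direction is $Q$-admissible in that direction.

(ii) Let $P_1,\dots,P_l$ be nonzero trigonometric polynomials with at most $q$ terms each, of any degree, and let $\beta_j>0$. Then $\prod_j|P_j|^{\beta_j}$ is admissible in every direction with $Q=\exp(Cq\sum_j\beta_j)$, where $C$ is absolute.

*Proof.* (i) Let $W=\int w_\sigma d\sigma$ on a line. Jensen's inequality gives
$$G_I(w_\sigma)\le G_I(W+\varepsilon)\,\langle w_\sigma/(W+\varepsilon)\rangle_I .$$
Integrate in $\sigma$ and let $\varepsilon\to0$. Then $\langle W\rangle_I\le Q\int G_I(w_\sigma)d\sigma\le Q\,G_I(W)$.

(ii) On a line, each $P_j$ is a sum $P(t)$ of at most $q$ exponentials with real frequencies. The Turán–Nazarov inequality [23] states that
$$\sup_I|P|\le(C|I|/|E|)^{q-1}\sup_E|P|$$
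for every $E\subset I$ of positive measure. If $P\not\equiv0$, the subset of $I$ where $|P|\le e^{-s}\sup_I|P|$ therefore has measure at most $Ce^{-s/q}|I|$. Integration in $s$ gives $\sup_I|P|\le e^{Cq}G_I(|P|)$. Since $G_I$ is multiplicative, the claim follows. ∎

In particular, every nonnegative trigonometric polynomial is admissible. An example that vanishes on a hypersurface is $(\cos\xi_1+\dots+\cos\xi_d-s)^2$ with $|s|<d$.

### 2.3 The finite element and finite difference discretizations

Let $\eta$ be the linear hat function of the standard Kuhn triangulation of $\mathbb Z^d$. In the plane this is the square mesh cut by parallel diagonals. Put $\eta_x=\eta(\cdot/h-x)$, and let $\Lambda$ consist of the $x$ with $\operatorname{supp}\eta_x\subset\bar\Omega$. If the mesh fits $\Omega$, these are the interior nodes. The finite element matrix is $A=(a(\eta_{x'},\eta_x))_{x,x'\in\Lambda}$.

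**Lemma 2.3.** For every form (2.1) and every $h$, we have $A=T_\Lambda(f)$, where $f$ is $Q$-admissible in all directions and $Q$ depends only on $d$.

*Proof.* For $v=\sum u_x\eta_x$,
$$\|\delta_yv\|^2=h^d\int_{[0,1)^d}\|b^{s,y}*u\|^2ds,\qquad b^{s,y}_x=\eta(x+s+y/h)-\eta(x+s).$$
The sequence $b^{s,y}$ has at most $2(d+1)$ nonzero entries. The terms $\|v\|^2$ and $\|z\cdot\nabla v\|^2$ have similar representations, with at most $d+1$ entries for almost every $s$. Hence $f$ is a positive superposition of functions $|\hat b|^2$. It is integrable, since its mean is $a(\eta_0,\eta_0)$. Now apply Lemma 2.2. ∎

A *symmetric monotone scheme* on a finite set $\Lambda$ is a matrix of the form
$$(Au)_x=\sum_{y\ne0}\mu_y(u_x-u_{x+y})+c_xu_x,\qquad x\in\Lambda, \tag{2.3}$$
with $\mu_y=\mu_{-y}\ge0$, $0<\sum_y\mu_y<\infty$ and $c_x\ge0$. Examples are the symmetric shifted Grünwald scheme [22] and the schemes for Lévy operators in [7].

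**Lemma 2.4.** Under (1.3), the finite element matrix $A$ of (1.1) on any domain satisfies $C_0A'\lesssim A\lesssim A'$ for an explicit scheme $A'$ of the form (2.3). The constants depend only on $d$.

*Proof.* Let $\xi\in[-\pi,\pi]^d$ and $\pi_n=|\hat\eta(\xi+2\pi n)|^2$. Then
$$f(\xi)=h^d\sum_{n\in\mathbb Z^d}\big(c+|\cos\pi\alpha|h^{-2\alpha}\psi(\xi+2\pi n)\big)\pi_n .$$
The symbols of the usual mass and stiffness matrices satisfy $\sum\pi_n\approx1$ and $\sum|\xi+2\pi n|^2\pi_n\lesssim|\xi|^2$. Hölder's inequality and $|\xi+2\pi n|\ge|\xi|$ give
$$\sum_n|\xi+2\pi n|^{2\alpha}\pi_n\approx s(\xi)^\alpha,\qquad s(\xi)=\sum_j(2-2\cos\xi_j).$$
Take $A'$ with the symbol $h^d(c+|\cos\pi\alpha|h^{-2\alpha}s^\alpha)$. It clearly has the form (2.3) if $\alpha=1$. If $\alpha<1$, use $s^\alpha=C\int_0^\infty(1-e^{-\tau s})\tau^{-1-\alpha}d\tau$ and the fact that the Fourier coefficients of $e^{-\tau s}$ are probabilities. ∎

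## 3 Multilevel algorithm

### 3.1 Algorithm

**Convex polyhedra.** We call a finite nonempty set
$$\Lambda=\{x\in\mathbb Z^d:\ \ell_j(x)\ge1,\ j=1,\dots,m\},\qquad \ell_j(x)=\nu_j\cdot x+\ell_j(0), \tag{3.1}$$
with $\nu_j\in\mathbb Z^d$ and $\ell_j(0)\in\mathbb Z$, a *lattice polyhedron*. The normals $\nu_j$ span $\mathbb R^d$, because $\Lambda$ is finite.

The lattice points of any bounded convex polyhedron with $m$ faces form such a set. To see this, move the faces slightly off the lattice points and then perturb them to rational ones. So the finite element index set of a convex polyhedron $\Omega$ with $m$ faces has the form (3.1).

Fix a real function $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{k\ge0}\varphi(2^{-k}x)^2=1$ for $x\ge1$. Fix also $\omega=\omega_0*\omega_0$, where $\omega_0\in C_c^\infty(-\frac14,\frac14)$ is even and nonnegative and $\omega(0)=1$. Then $\omega(x)=\int\rho(s)e^{\mathrm isx}ds$ for a Schwartz probability density $\rho$ that is positive on $[-1,1]$.

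For a multi-index $k\in\mathbb N_0^m$ define a window and a smoothed symbol:
$$\Phi_k(x)=\prod_{j}\varphi(2^{-k_j}\ell_j(x)),\qquad f_k(\xi)=\sum_zt_ze^{\mathrm i\xi\cdot z}\prod_j\omega(2^{-k_j}\nu_j\cdot z).$$
We use only the finitely many $k$ with $\Phi_k\ne0$ on $\mathbb Z^d$. We have $\sum_k\Phi_k^2=1_\Lambda$, and $\Phi_k$ is supported in the cell
$$\Lambda_k=\{x\in\mathbb Z^d:\ 2^{k_j-1}<\ell_j(x)<2^{k_j+1}\text{ for all }j\}.$$

Let $Z_k=\{z\in\mathbb Z^d:|\nu_j\cdot z|<2^{k_j+1}\text{ for all }j\}$. Choose a finite family of nodes $\Xi_k$ in $\mathbb T^d$ such that
$$\frac1{|\Xi_k|}\sum_{\xi\in\Xi_k}e^{\mathrm i\xi\cdot z}=0\qquad\text{for }0\ne z\in Z_k. \tag{3.2}$$
Section 5.1 gives FFT grids with this property. Lemma 4.3 shows that $f_k>0$.

**Preconditioner I.** For a residual $r$ on $\Lambda$, set
$$(B^{\rm I}r)_x=\sum_k\frac{\Phi_k(x)}{|\Xi_k|}\sum_{\xi\in\Xi_k}\frac{\widehat{\Phi_kr}(\xi)}{f_k(\xi)}\,e^{-\mathrm i\xi\cdot x}.$$

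Thus we window the residual, solve a circulant system on each cell, window again and add. No knowledge of $Q$ or of the zeros of $f$ is used.

**Arbitrary domains.** Let $A$ be as in (2.3). Embed $\Lambda$ in a periodic grid $G$ whose periods exceed twice the corresponding widths of $\Lambda$. On $G$ define the circulant matrix $L=-\sum_{y\in\Lambda-\Lambda}\mu_y\delta_y$. The omitted jumps always leave $\Lambda$, so
$$Au=(Lu)|_\Lambda+Vu\quad\text{with a diagonal matrix }V\ge0 .$$
Choose $\lambda_k=2^k\lambda_0$ and $J$ with $0<\lambda_0\le\lambda_{\min}(A)$ and $\lambda_J\ge\|A\|$. Define windows $\chi_k$ by
$$(\lambda_k+A)\chi_k=\lambda_k\ \text{ on }\Lambda,\qquad\chi_k=0\ \text{ on }G\setminus\Lambda. \tag{3.3}$$

**Preconditioner II.** With $\chi_k$ acting by multiplication, set
$$B_i=\frac2{\lambda_J}I+\sum_{k=i}^{J-1}\lambda_k\,\chi_k(\lambda_k+L)^{-2}\chi_k\quad(0\le i\le J),\qquad B^{\rm II}=B_0 .$$

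The windows are computed in the order $k=J-1,\dots,0$. Equation (3.3) is solved with the preconditioner $B_{k+1}$, which is already available.

### 3.2 A general framework

In the next two lemmas $H$ is a positive definite matrix on $\ell^2(\Lambda)\subset\ell^2(G)$, and sums run over all $k\ge i$.

**Lemma 3.1.** If operators $N_k$ with values in $\ell^2(\Lambda)$ satisfy $\|N_k\|\le\gamma$ and $\|HN_k\|\le\gamma\lambda_k$, then $\sum_k\lambda_k^{-1}N_kN_k^*\le16\gamma^2H^{-1}$.

*Proof.* Since $\|(I+H/\lambda_k)N_k\|\le2\gamma$, we have $N_kN_k^*\le4\gamma^2(I+H/\lambda_k)^{-2}$. For $s>0$, splitting the sum at $\lambda_k=s$ gives $\sum_k\lambda_k(\lambda_k+s)^{-2}\le4/s$. ∎

The converse below needs neither nested spaces nor an approximation estimate beyond the energy norm.

**Lemma 3.2.** Let $H\ge\lambda_iI$ and $\gamma\ge1$. Suppose that $K_k:\ell^2(G)\to\ell^2(\Lambda)$ satisfy $\|K_k\|\le\gamma$ and $\|HK_k\|\le\gamma\lambda_k$. Suppose also that, for $u\in\ell^2(\Lambda)$,
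$$\|u-K_ku\|^2\le\gamma^2\lambda_k^{-1}(Hu,u),\qquad\|HK_ku\|^2\le\gamma^2\lambda_k(Hu,u).$$
Then $B=\sum_k\lambda_k^{-1}K_kK_k^*\approx H^{-1}$, with constants depending only on $\gamma$.

*Proof.* The upper bound is Lemma 3.1. For the lower bound fix an integer $q$, and let $\Pi_k$ be the spectral projection of $H$ for $[2^{-q}\lambda_k,\lambda_k)$. Every eigenvalue of $H$ lies in exactly $q$ of these intervals. Put
$$N_k=\lambda_k^{1/2}(I-K_k)\Pi_kH^{-1/2}.$$
The hypotheses give $\|N_k\|\le\gamma$ and $\|HN_k\|\le(1+\gamma)\lambda_k\le2\gamma\lambda_k$. Moreover,
$$H^{-1/2}\Pi_kr=H^{-1/2}\Pi_k\big((K_k^*r)|_\Lambda\big)+\lambda_k^{-1/2}N_k^*r .$$
Take squared norms, sum over $k$, and apply Lemma 3.1 to $N_k$. This yields
$$q\,(H^{-1}r,r)\le2^{q+1}(Br,r)+128\gamma^2(H^{-1}r,r).$$
Now choose $q=\lceil128\gamma^2\rceil+1$. ∎

**Remark 3.3.** If $B\approx A^{-1}$, preconditioned conjugate gradients reduce the energy error by a factor $\varepsilon$ in $O(\log(1/\varepsilon))$ steps.

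Nonsymmetric measures $M$ can be treated too. The Hermitian part $H$ of the finite element matrix $A$ belongs to the symmetrized measure, and $|\operatorname{Im}(Au,u)|\le\tau(Hu,u)$ with $\tau=|\tan\pi\alpha|$. Suppose $c_1H^{-1}\le B\le c_2H^{-1}$. Then $B^{1/2}AB^{1/2}$ has Hermitian part at least $c_1$ and norm at most $c_3=(1+\tau)c_2$. Preconditioned Richardson iteration with step $c_1/c_3^2$ therefore contracts by $(1-c_1^2/c_3^2)^{1/2}$ in the $B^{-1}$ norm.

## 4 Convergence Analysis

### 4.1 Convex polyhedra

We begin in one variable. Let $w\in\mathcal A(Q)$ be $2\pi$-periodic, and put
$$w^y(t)=\langle w\rangle_{[t-y,t+y]},\qquad w^0=w,\qquad w_k(t)=\int w(t+2^{-k}s)\rho(s)\,ds .$$
Integrals in $t$ are over one period. We write $\theta(D)$ for the operator that multiplies the $n$th Fourier coefficient by $\theta(n)$. In the next two lemmas the constants depend only on $Q$.

The first lemma is a form of the weighted area integral theorem. The Appendix derives it from the usual statement.

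**Lemma 4.1** [6, 15]. For a finite sum $F(t)=\sum_{n\ge1}c_ne^{\mathrm int}$, let $F^y(t)=\sum_n nye^{-ny}c_ne^{\mathrm int}$. Then
$$\int|F|^2w\,dt\approx\int_0^1\!\!\int|F^y|^2w^y\,dt\,\frac{dy}y .$$

**Lemma 4.2.** (i) For $k\ge0$ and all $s,t$, we have $w_k(t+2^{-k}s)\lesssim(1+|s|)^pw_k(t)$.

(ii) For $F$ as in Lemma 4.1,
$$\sum_{k\ge0}\int|\varphi(2^{-k}D)F|^2w_k\lesssim\int|F|^2w .$$

(iii) For finitely many continuous periodic functions $V_k$,
$$\int\Big|\sum_{k\ge0}\varphi(2^{-k}D)V_k\Big|^2w\lesssim\sum_k\int|V_k|^2w_k .$$

*Proof.* Put $\delta=2^{-k}$. For $R\ge1$ and $y\ge0$, (2.2) gives
$$\int_{|s|\le R}w^y(t+\delta s)\,ds\le\frac1\delta\int_{t-R\delta-y}^{t+R\delta+y}w\lesssim(R+y/\delta)^pw^\delta(t).$$
Summing over dyadic $R$, we get
$$\int(1+|s|)^{-p-2}w^y(t+\delta s)\,ds\lesssim(1+y/\delta)^pw^\delta(t). \tag{4.1}$$
The case $y=0$ gives $w_k\lesssim w^\delta$. The converse holds because $\rho>0$ on $[-1,1]$. Thus $w_k\approx w^\delta$, and (i) follows from (2.2).

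Let $\theta$ be smooth and supported in $[\frac12,2]$. Then
$$\theta(\delta D)V(t)=\int\check\theta(s)V(t+\delta s)\,ds,\qquad|\check\theta(s)|\lesssim\|\theta\|_{C^{p+2}}(1+|s|)^{-p-2}.$$
The Cauchy–Schwarz inequality and (4.1) give
$$\int|\theta(2^{-k}D)V|^2w^y\lesssim\|\theta\|_{C^{p+2}}^2(1+2^ky)^p\int|V|^2w_k. \tag{4.2}$$

For (ii), let $\beta=2^ky\in[\frac12,1]$. Then $\varphi(2^{-k}D)F=\theta(2^{-k}D)F^y$ with $\theta(x)=\varphi(x)e^{\beta x}/(\beta x)$. Since $w^y\approx w_k$ in this range, (4.2) gives
$$\int|\varphi(2^{-k}D)F|^2w_k\lesssim\int|F^y|^2w^y .$$
Integrate against $dy/y$ over $[2^{-k-1},2^{-k}]$, sum over $k$, and use Lemma 4.1.

For (iii), let $F=\sum_k\varphi(2^{-k}D)V_k$, which has only positive frequencies. With $\beta_k=2^ky$ we have
$$F^y=\sum_k\theta_k(2^{-k}D)V_k,\qquad\theta_k(x)=\beta_kxe^{-\beta_kx}\varphi(x).$$
Here $\|\theta_k\|_{C^{p+2}}\lesssim\beta_k(1+\beta_k)^{p+2}e^{-\beta_k/2}$. So (4.2) yields
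$$\Big(\int|F^y|^2w^y\Big)^{1/2}\lesssim\sum_k\min(\beta_k,\beta_k^{-1})\Big(\int|V_k|^2w_k\Big)^{1/2}.$$
The coefficient $\min(\beta_k,\beta_k^{-1})$ has a bounded sum in $k$ and a bounded integral against $dy/y$. The Cauchy–Schwarz inequality and Lemma 4.1 complete the proof. ∎

We now apply Lemma 4.2 once for each face. This is possible because smoothing in one direction preserves admissibility in all the others.

**Lemma 4.3.** Let $f$ be $Q$-admissible in the directions $\nu_1,\dots,\nu_m$. The following hold with constants depending only on $Q$ and $m$.

(i) If $u$ is supported in $\Lambda$, then $\sum_k\|\Phi_ku\|_{f_k}^2\lesssim\|u\|_f^2$.

(ii) If $v_k\in\ell^1(\mathbb Z^d)$, then $\|\sum_k\Phi_kv_k\|_f^2\lesssim\sum_k\|v_k\|_{f_k}^2$.

(iii) We have $f_k>0$. There is a trigonometric polynomial $g_k\approx1/f_k$ whose frequencies $z$ satisfy $|\nu_j\cdot z|<2^{k_j-1}$ for all $j$.

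*Proof.* Define $S_{j,l}g(\xi)=\int g(\xi+2^{-l}s\nu_j)\rho(s)\,ds$. These operators commute, and $f_k=S_{1,k_1}\cdots S_{m,k_m}f$. By Lemma 2.2(i), they preserve $Q$-admissibility in each direction.

Let $g$ be $Q$-admissible in the direction $\nu_j$. For $v\in\ell^1(\mathbb Z^d)$ put
$$V_\xi(t)=\sum_xv_xe^{\mathrm i\xi\cdot x}e^{\mathrm i\ell_j(x)t},\qquad w(t)=g(\xi+t\nu_j).$$
Then $|V_\xi(t)|=|\hat v(\xi+t\nu_j)|$, so the mean of $|V_\xi|^2w$ over $t$ and $\xi$ is $\|v\|_g^2$. Multiplying $v$ by $\varphi(2^{-l}\ell_j)$ amounts to applying $\varphi(2^{-l}D)$ to $V_\xi$. Also $w_l(t)=S_{j,l}g(\xi+t\nu_j)$. If $v$ is supported in $\Lambda$, then $V_\xi$ has only positive frequencies.

Integrating Lemma 4.2(ii) and (iii) in $\xi$ therefore gives
$$\sum_l\|\varphi(2^{-l}\ell_j)u\|_{S_{j,l}g}^2\lesssim\|u\|_g^2,\qquad\Big\|\sum_l\varphi(2^{-l}\ell_j)v_l\Big\|_g^2\lesssim\sum_l\|v_l\|_{S_{j,l}g}^2,$$
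the first for $u$ supported in $\Lambda$. Using these for $j=1,\dots,m$ in turn proves (i) and (ii).

Since $f_k=S_{j,k_j}g$ with an admissible $g$, Lemma 4.2(i) gives
$$f_k(\xi+2^{-k_j}s\nu_j)\lesssim(1+|s|)^pf_k(\xi). \tag{4.3}$$
This holds for every $\xi$, because $f_k$ is a trigonometric polynomial. The normals span $\mathbb R^d$, so one zero of $f_k$ would force $f_k\equiv0$. That is impossible, since $f_k$ has mean $t_0>0$. Put $g_k=S_{1,k_1}\cdots S_{m,k_m}(1/f_k)$. It has the required frequencies. Applying (4.3) to each shift and to its inverse gives $g_k\approx1/f_k$. ∎

**Theorem 4.4.** Let $\Lambda$ be a lattice polyhedron (3.1), and let $f$ be $Q$-admissible in the directions of its $m$ normals. Then
$$B^{\rm I}\approx T_\Lambda(f)^{-1},$$
with constants depending only on $Q$ and $m$.

*Proof.* The matrix $A=T_\Lambda(f)$ is positive definite, since $0\le f\ne0$. By definition,
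$$(B^{\rm I}r,r)=\sum_k\frac1{|\Xi_k|}\sum_{\xi\in\Xi_k}\frac{|\widehat{\Phi_kr}(\xi)|^2}{f_k(\xi)} .$$
If $v$ and $v'$ are supported in $\Lambda_k$, the frequencies of $\hat v\,\overline{\hat v'}$ satisfy $|\nu_j\cdot z|<\frac32\,2^{k_j}$. By (3.2), the average over $\Xi_k$ thus integrates $\hat v\,\overline{\hat v'}$, $|\hat v|^2f_k$ and $|\hat v|^2g_k$ exactly.

The Cauchy–Schwarz inequality on the nodes and Lemma 4.3(i) now give
$$|(u,r)|=\Big|\sum_k(\Phi_ku,\Phi_kr)\Big|\le\Big(\sum_k\|\Phi_ku\|_{f_k}^2\Big)^{1/2}(B^{\rm I}r,r)^{1/2}\lesssim\|u\|_f\,(B^{\rm I}r,r)^{1/2}.$$
Taking $u=A^{-1}r$ proves $A^{-1}\lesssim B^{\rm I}$.

For the converse, replace $1/f_k$ by $g_k$, pass from the nodes to the integral, and replace $g_k$ by $1/f_k$ again. This gives
$$(B^{\rm I}r,r)\lesssim X:=\sum_k\int_{\mathbb T^d}|\widehat{\Phi_kr}|^2/f_k .$$
Define $v_k$ by $\hat v_k=\widehat{\Phi_kr}/f_k$. This function is smooth, so $v_k\in\ell^1$. The vector $u=\sum_k\Phi_kv_k$ is supported in $\Lambda$ and satisfies $(u,r)=X$. Lemma 4.3(ii) gives $\|u\|_f^2\lesssim X$. Hence $X\lesssim X^{1/2}(A^{-1}r,r)^{1/2}$, which proves $B^{\rm I}\lesssim A^{-1}$. ∎

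### 4.2 Arbitrary domains

Here all vectors are real, and sums over $y$ run over the jumps retained in $L$. Put
$$\Gamma(u,v)=\tfrac12\sum_y\mu_y\,\delta_yu\,\delta_yv,\qquad\Gamma(u)=\Gamma(u,u),\qquad E(u)=(Lu,u)=\sum_G\Gamma(u).$$
Then $L=\frac12\sum_y\mu_y\delta_y^*\delta_y$ and $L(uv)=uLv+vLu-2\Gamma(u,v)$.

Fix $\lambda=\lambda_k$ and $\chi=\chi_k$. The maximum principle gives $0<\chi\le1$ on $\Lambda$, and (3.3) reads $A\chi=\lambda(1-\chi)$.

**Lemma 4.5.** For $u\in\ell^2(\Lambda)$ and $v\in\ell^2(G)$,
$$\lambda\|(1-\chi)u\|^2\le(Au,u), \tag{4.4}$$
$$\|\Gamma(\chi,v)\|^2\le\tfrac\lambda2E(v)+4\|Lv\|^2. \tag{4.5}$$

*Proof.* The ground state identity
$$(Au,u)-\sum_{x\in\Lambda}\frac{(A\chi)_x}{\chi_x}u_x^2=\frac12\sum_{x\ne x'}|A_{xx'}|\chi_x\chi_{x'}\Big(\frac{u_x}{\chi_x}-\frac{u_{x'}}{\chi_{x'}}\Big)^2\ge0$$
and the inequality $(1-\chi)/\chi\ge(1-\chi)^2$ give (4.4).

Next we prove a Caccioppoli inequality. On all of $G$ we have $\chi L\chi\le\lambda\chi(1-\chi)\le\lambda/4$, because $V\ge0$ and $\chi=0$ off $\Lambda$. Hence
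$$\Gamma(\chi)=\chi L\chi-\tfrac12L(\chi^2)\le\tfrac\lambda4-\tfrac12L(\chi^2).$$
For $z\in\ell^2(G)$ put $X=\sum_Gz^2\Gamma(\chi)$. Using $|\delta_y(\chi^2)|\le2|\delta_y\chi|$ and $\mu_y=\mu_{-y}$, we obtain
$$|(L(\chi^2),z^2)|\le2\sum_y\mu_y\sum_G|z|\,|\delta_y\chi|\,|\delta_yz|\le4\sqrt{XE(z)} .$$
Thus $X\le\frac\lambda4\|z\|^2+2\sqrt{XE(z)}$, and so
$$\sum_Gz^2\Gamma(\chi)\le\tfrac\lambda2\|z\|^2+4E(z). \tag{4.6}$$

Now use $\Gamma(\chi,v)^2\le\Gamma(\chi)\Gamma(v)$, and apply (4.6) to each $z=\delta_yv$:
$$\|\Gamma(\chi,v)\|^2\le\frac12\sum_y\mu_y\Big(\frac\lambda2\|\delta_yv\|^2+4(L\delta_yv,\delta_yv)\Big).$$
Since $L$ commutes with $\delta_y$, the right side equals $\frac\lambda2E(v)+4\|Lv\|^2$. ∎

Estimate (4.5) takes the place of elliptic regularity, and it holds for every set $\Lambda$.

**Lemma 4.6.** Let $K=\chi\,\lambda(\lambda+L)^{-1}$. Then $\|K\|\le1$ and $\|AK\|\le7\lambda$. For $u\in\ell^2(\Lambda)$,
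$$\|u-Ku\|\le\tfrac32\lambda^{-1/2}(Au,u)^{1/2},\qquad\|AKu\|\le6\lambda^{1/2}(Au,u)^{1/2}.$$

*Proof.* The first bound is clear. On $\Lambda$ the product rule gives
$$A(\chi v)=\lambda(1-\chi)v+\chi Lv-2\Gamma(\chi,v).$$
By (4.5),
$$\|A(\chi v)\|\le\lambda\|(1-\chi)v\|+5\|Lv\|+(2\lambda E(v))^{1/2}. \tag{4.7}$$
For $v=\lambda(\lambda+L)^{-1}z$ the spectral theorem gives $\|v\|\le\|z\|$, $\|Lv\|\le\lambda\|z\|$ and $E(v)\le\frac\lambda4\|z\|^2$. Hence $\|AK\|\le7\lambda$.

Now take $z=u\in\ell^2(\Lambda)$ and put $e=(Au,u)^{1/2}$. Then $E(u)\le e^2$, and the spectral theorem gives
$$E(v)\le e^2,\qquad\|Lv\|=\lambda\|u-v\|\le\tfrac12\lambda^{1/2}e .$$
Both $\|(1-\chi)v\|$ and $\|u-\chi v\|$ are at most $\|(1-\chi)u\|+\|u-v\|$. By (4.4), this is at most $\frac32\lambda^{-1/2}e$. Insert these bounds in (4.7). ∎

**Theorem 4.7.** For every dimension $d$, every finite set $\Lambda\subset\mathbb Z^d$ and every scheme (2.3),
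$$B_i\approx(\lambda_i+A)^{-1}\quad(0\le i\le J),\qquad B^{\rm II}\approx A^{-1},$$
with absolute constants.

*Proof.* Put $H=\lambda_i+A$. For $i\le k<J$ let $K_k$ be the operator of Lemma 4.6. For $k\ge J$ let $K_k$ be the restriction to $\Lambda$. Then $B_i=\sum_{k\ge i}\lambda_k^{-1}K_kK_k^*$.

The hypotheses of Lemma 3.2 hold with $\gamma=8$. For $k<J$ this follows from Lemma 4.6 and $\lambda_i^2\|u\|^2\le\lambda_k(Hu,u)$. For $k\ge J$ it follows from $\|H\|\le2\lambda_k$. Finally, $A\le\lambda_0+A\le2A$. ∎

Combining the two theorems with Lemmas 2.3 and 2.4 gives the result for the model problem.

**Corollary 4.8.** The condition number of the preconditioned matrix has the following bounds, for every mesh size.

1. For linear elements on a convex polyhedron with $m$ faces, $B^{\rm I}$ gives the bound $C(d,m)$. This holds for every form (2.1), and so for all $\alpha$, $c$ and symmetric $M$ in (1.1).
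2. For symmetric monotone schemes on any domain, $B^{\rm II}$ gives an absolute bound.
3. For linear elements for (1.1) on any domain, under (1.3), the preconditioner $B^{\rm II}$ of $A'$ gives the bound $C(d)/C_0$.

**Remark 4.9.** Finite elements with a degenerate measure on a nonconvex domain are not covered. Neither are nonuniform meshes or matrix-valued symbols. The constants produced by the proofs are large, especially in Lemma 3.2, and we report no numerical experiments.

## 5 Implementation

### 5.1 The nodes and the local symbols

For each $k$ choose a set $I$ of $d$ indices that maximizes $|\det(2^{-k_j}\nu_j)_{j\in I}|$. Take the nodes
$$\xi=\sum_{j\in I}\frac{2\pi a_j}{2^{k_j+1}}\,\nu_j,\qquad a_j=0,\dots,2^{k_j+1}-1. \tag{5.1}$$
The average of $e^{\mathrm i\xi\cdot z}$ over them vanishes unless $2^{k_j+1}$ divides $\nu_j\cdot z$ for all $j\in I$. For $z\in Z_k$ this forces $z=0$, so (3.2) holds.

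To evaluate $\hat v$ at the nodes, place $v_x$ at the array position $(\nu_j\cdot x\bmod2^{k_j+1})_{j\in I}$ and apply one FFT. The values of $f_k$ are found in the same way. They involve only one column of $A$, because $x\in\Lambda_k$ and $|\nu_j\cdot z|<2^{k_j-1}$ for all $j$ imply $x+z\in\Lambda$.

### 5.2 Computational complexity

Let $\Delta$ be the largest modulus of a determinant of $d$ normals. It equals $1$ for a box. For a fixed polyhedron with rational normals it does not depend on $h$.

**Theorem 5.1.** The preconditioner $B^{\rm I}$ can be built from the entries of $A$, and applied, in $O(N\log N)$ operations. The constant depends only on $d$, $m$ and $\Delta$.

*Proof.* Each point lies in at most $2^m$ cells, so it suffices to show that $\sum_k|\Xi_k|\lesssim\Delta N$. Let
$$D_k=\{z\in\mathbb R^d:|\nu_j\cdot z|<2^{k_j-2}\text{ for all }j\},\qquad n_k=|D_k\cap\mathbb Z^d| .$$
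Fix $x\in\Lambda_k$. For $z\in D_k\cap\mathbb Z^d$ we have $\frac14<2^{-k_j}\ell_j(x+z)<\frac94$. These $n_k$ points $x+z$ lie in $\Lambda$, and a given point arises for at most $4^m$ values of $k$. Hence $\sum_kn_k\le4^mN$.

By Cramer's rule and the choice of $I$, every $2^{-k_j}\nu_j$ is a combination of those indexed by $I$, with coefficients in $[-1,1]$. So $D_k$ contains the parallelepiped given by $|\nu_j\cdot z|<2^{k_j-2}/d$ for $j\in I$. Thus $|\Xi_k|\lesssim\Delta\operatorname{vol}D_k$.

By averaging, some translate of $\frac12D_k$ contains at least $2^{-d}\operatorname{vol}D_k$ lattice points. Their differences lie in $D_k$, so $\operatorname{vol}D_k\le2^dn_k$. ∎

**Remark 5.2.** Other nodes make the cost of one application independent of $\Delta$. We have $|Z_k|\le C^dn_k$, since $8D_k$ is covered by $C^d$ translates of $\frac12D_k$. Take a prime $q$ with $|Z_k|<q\le2|Z_k|$. By convexity, no nonzero $z\in Z_k$ is divisible by $q$. A union bound then gives $b\in\mathbb Z^d$ with $b\cdot z\not\equiv0\pmod q$ for all such $z$. The nodes $2\pi ab/q$, $0\le a<q$, satisfy (3.2) and need one FFT of length $q$.

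**Theorem 5.3.** One application of $B^{\rm II}$ costs $O(J)$ FFTs on $G$. Approximate windows for which Theorem 4.7 remains true can be computed with $O(J^2(J+\log N))$ FFTs.

*Proof.* The first claim is clear. The quantity $(B_ir,r)^{1/2}$ is the norm of the vector with blocks $(2/\lambda_J)^{1/2}r$ and $\lambda_k^{1/2}(\lambda_k+L)^{-1}\chi_kr$. Errors of size $\theta$ in the entries of the windows change it by at most $\theta(2/\lambda_0)^{1/2}\|r\|$. For $\theta=2^{-J/2-1}$ this is at most half of its value.

By induction downward in $k$, the computed $B_{k+1}$ is therefore a uniform preconditioner for $\lambda_k+A$. Conjugate gradients solve (3.3) to accuracy $\theta$ in $O(J+\log N)$ steps, each costing $O(J)$ FFTs. ∎

For a fixed domain we have $|G|\lesssim N$, and a product with $A$ costs $O(N\log N)$. The systems in Corollary 4.8(1) are thus solved in $O(N\log N\log(1/\varepsilon))$ operations after the setup. When $J=O(\log N)$, the other two cases need one more factor $\log N$.

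### 5.3 General positive symbols

The next result shows what it would take to solve Toeplitz systems in nearly linear time under positivity of the symbol alone.

**Theorem 5.4.** Let $X$ be a real $n\times n$ matrix with $\|X\|\le1$ and $\|X^{-1}\|\le\kappa$. Let $b\in\mathbb R^n$, $0<\varepsilon<1$ and $R=2n\kappa/\varepsilon$. In $O(n^2\log n)$ operations one can compute a system $T_\Lambda(f)u=r$ with these properties:

* $\Lambda\subset\mathbb Z^2$ is a rectangle with $(n+1)(2n+3)$ points;
* $f$ is smooth and strictly positive, and the matrix has condition number $R^{O(1)}$;
* a solution with relative error $R^{-C}$, for an absolute constant $C$, yields $X^{-1}b$ with relative error $\varepsilon$ in $O(n^2)$ further operations.

*Proof.* Put $q=n+1$ and $\gamma=1/(20q^2)$. Define
$$h_0(t)=\cos qt,\qquad h_j(t)=\cos qt+\gamma\sum_{l=1}^nX_{lj}\cos lt\quad(1\le j\le n).$$
The perturbation is at most $n\gamma<\sin(2q\gamma)$ in modulus. So $h_j$ has a zero within $2\gamma$ of each of the $2q$ zeros of $\cos qt$, and by its degree it has no others.

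Let $E_j$ evaluate a trigonometric polynomial of degree $q$, given by its $2q+1$ coefficients, at the zeros of $h_j$. Deleting the last column of $E_0$ leaves $\sqrt{2q}$ times a unitary matrix. Also $\|E_j-E_0\|\le2q\gamma(2q+1)<1$. Hence all $2q$ singular values of $E_j$ are at least $1$, and its kernel is spanned by $h_j$. Therefore
$$\operatorname{dist}(U,\mathbb Ch_j)\le\|E_jU\|. \tag{5.2}$$

Let $\Lambda=\{1,\dots,q\}\times\{-q,\dots,q\}$. For $u$ on $\Lambda$ put $U_j(t)=\hat u(2\pi j/(q+1),t)$, $0\le j\le q$. Then $\sum_j\|U_j\|^2=(q+1)\|u\|^2$, and the tuples $(U_j)$ that occur are exactly those with $\sum_jU_j=0$. Define
$$(Tu,u)=\sum_{j=0}^n\|E_jU_j\|^2+\|U_q\|^2 .$$
This equals $\int|\hat u|^2d\sigma$ for a positive measure $\sigma$ on $\mathbb T^2$, so $T$ is a two-level Toeplitz matrix.

To compute its entries we need the first $2q$ power sums of the roots of each polynomial $H_j$ defined by $H_j(e^{\mathrm it})=2e^{\mathrm iqt}h_j(t)$. One power series division $H_j'/H_j$ gives them in $O(n\log n)$ operations. FFTs in the index $j$ then give the entries. The total cost is $O(n^2\log n)$.Clearly $\|T\|\le q^{O(1)}$. Suppose that $(Tu,u)\le1$. By (5.2), $U_j=c_jh_j+e_j$ for $j\le n$, with $\sum_j\|e_j\|^2+\|U_q\|^2\le1$. Since $\sum_{j\le q}U_j=0$, we get $\|\sum_jc_jh_j\|\le\sqrt{q+1}$. With $c'=(c_1,\dots,c_n)$,
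$$\sum_{j=0}^nc_jh_j=\Big(\sum_{j=0}^nc_j\Big)\cos qt+\gamma\sum_{l=1}^n(Xc')_l\cos lt. \tag{5.3}$$
So all $|c_j|$, and hence $\|u\|$, are at most $\kappa q^{O(1)}$. Thus $T$ is invertible and $\|T^{-1}\|\le\kappa^2q^{O(1)}$.

Put $W(t)=\gamma\sum_lb_l\cos lt$, and minimize
$$\sum_{j=0}^n\|E_jU_j\|^2+\|U_q+W\|^2 .$$
The normal equations are $Tu=r$ with an explicit vector $r$. By (5.3) the minimum is zero. It is attained at $U_j=c_jh_j$ with $c'=X^{-1}b$ and $c_0=-\sum_{j\ge1}c_j$. Each $c_j$ is twice the coefficient of $e^{\mathrm iqt}$ in $U_j$. So $X^{-1}b$ is recovered by one Fourier transform, and relative errors grow by a factor of at most $q^{O(1)}$.

Finally, replace $T$ by $T+\delta I$, where $\delta$ is a sufficiently high fixed power of $1/R$. This perturbs the solution by less than the required tolerance. To see that $T+\delta I$ has a positive symbol, convolve $\sigma$ with a Fejér kernel and add the trigonometric polynomial that restores its Fourier coefficients on $\Lambda-\Lambda$. This correction tends to zero uniformly as the order of the kernel grows. Adding $\delta$ therefore gives a smooth $f>0$ with $T_\Lambda(f)=T+\delta I$. The function $f$ itself need not be computed. ∎

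Consequently, a solver of cost $N^\beta$, $\beta\ge1$, for all such Toeplitz systems gives a solver of cost $n^{2\beta}$ for dense systems, up to powers of $\log R$. No dense solver with exponent $2$ is known to us.

## Appendix

We derive Lemma 4.1. For a function $F$ on the unit disc, let $\mathcal C(t)=\{z:|z-e^{\mathrm it}|<2(1-|z|)\}$ and
$$\mathcal NF(t)=\sup_{\mathcal C(t)}|F|,\qquad\mathcal SF(t)^2=\int_{\mathcal C(t)}|\nabla F|^2\,dA .$$
We use two published results for a nonzero periodic $w\in\mathcal A(Q)$.

1. The weight $w$ is in $A_\infty$, with constants depending only on $Q$. For some $q=q(Q)\in(1,\infty)$, the Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^q(w)$, with a bound depending only on $Q$ [14, Chapter IV].
2. If $F$ is harmonic and $F(0)=0$, then $\int(\mathcal NF)^2w\approx\int(\mathcal SF)^2w$. The constants depend on $w$ only through its $A_\infty$ constants. This is the theorem of Gundy and Wheeden [15], in Dahlberg's version for bounded Lipschitz domains [6].

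Let $F(z)=\sum_{n\ge1}c_nz^n$. Since $|F|^{2/q}$ is subharmonic, on the circle we have
$$|F|\le\mathcal NF\lesssim\big(\mathcal M|F|^{2/q}\big)^{q/2}.$$
The two results and Fubini's theorem give
$$\int|F|^2w\approx\int(\mathcal SF)^2w\approx\int_{|z|<1}|F'(z)|^2\Big(\int_{I_z}w\Big)dA(z),\qquad I_z=\{t:z\in\mathcal C(t)\}.$$
The arc $I_z$ is centred at $\arg z$ and has length comparable to $1-|z|$. For $z=e^{-y+\mathrm it}$ with $0<y\le1$, (2.2) gives $\int_{I_z}w\approx y\,w^y(t)$. Moreover $F^y(t)=yzF'(z)$. The annulus $|z|\ge e^{-1}$ therefore contributes the right side of Lemma 4.1, up to constants.

The contribution of $|z|<e^{-1}$ is bounded by a constant times that of $\frac12\le y\le1$. Indeed, the circular means of $|F'|^2$ increase with the radius, and $\int_{I_z}w\approx\int_0^{2\pi}w$ in both regions. This proves the lemma.
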